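\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\begin{document}

\title{\bf Permanent meshy soliton structures of every size for (2+1)-dimensional integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
The known meshy solitons of the (2+1)-dimensional coupled Burgers system form a $3\times3$ mesh at one instant, and we show that they then dissolve. By leaving the Cole--Hopf class, we construct $m\times n$ meshes that travel for all time without change of form. They exist for all $m$ and $n$, in both the coupled Burgers and the mKdV-pBLMP system, and we describe them with an error that is uniform in space and time. We also determine when a finite mesh can remain an exact superposition of two wave trains. This never happens in the first system. In the second, apart from a single crossing, it happens precisely for two KdV trains in mirror-symmetric directions. Parabolic meshes and collisions of meshes are obtained as well.

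\vspace{3mm}
\noindent{\bf PACS numbers:} 02.30.Ik, 05.45.Yv

\section{Introduction}

Since the work of Zabusky and Kruskal \cite{zk}, the defining property of a soliton has been that it keeps its form. In two space dimensions line solitons assemble into networks, and one may ask whether a whole network can have this property. Resonant webs have been studied in depth for the Kadomtsev--Petviashvili (KP) equation \cite{bk,kw}, and for the two-dimensional Toda lattice and the Davey--Stewartson equation \cite{mb,nhpr}. In general they rearrange themselves as time passes.

A mesh is a network of two crossing families of crests, as in a cross sea. Dimakis and M\"uller-Hoissen \cite[Example 4.5]{dmh} built a grid-like KP solution from two families of parallel solitons. Parallel KP solitons have different speeds, so such a grid is not steady. Shen, Wang and Jin \cite{swj}, who attribute the name \emph{meshy soliton structure} to Y.~Chen, studied meshes through the Cole--Hopf linearization of the coupled Burgers and mKdV-pBLMP systems. They displayed a linear and a parabolic $3\times3$ mesh, and observed that the linear one is most regular at $t=0$.

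This letter makes these meshes permanent and removes the restriction on their size. Theorem~\ref{T1} shows that, in both systems, an ordinary X-shaped two-soliton of any amplitude can be replicated into a steady $m\times n$ mesh. Theorem~\ref{T2} classifies the finite meshes that remain exact superpositions. Proposition~\ref{P1} shows that the meshes of \cite{swj} are transient.

The tau functions that we use are classical, and we borrow two ideas. Solitons with nearly equal parameters repel each other \cite{lax,go}. A condition on the velocities makes a multi-soliton steady, as for soliton molecules \cite{lou} and stationary KP solitons \cite{gas}. To our knowledge, the steady meshes, their uniform description and the classification are new.

\section{Permanent meshy soliton structures and interactions}

The two systems \cite{wlt,waz,swj} are the coupled Burgers system
\begin{equation}\label{S1}
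\left\{\begin{array}{l}
u_t-2uu_x-v_{xx}=0,\\[1mm]
v_{yt}-u_{xxy}-2(uv_y)_x=0,
\end{array}\right.
\end{equation}
which is a potential form of the dispersive long wave system of \cite{blp}, and the mKdV-pBLMP system
\begin{equation}\label{S2}
\left\{\begin{array}{l}
u_t+3u^2u_x+u_{xxx}+\frac32(uv_x)_x+\frac32\partial_y^{-1}(uv_y)_{xx}=0,\\[1mm]
v_{yt}+\frac32(v_xv_y)_x+v_{xxxy}+3(u^2v_y)_x+\frac32(uu_y)_{xx}+\frac32(uu_{xy})_x=0.
\end{array}\right.
\end{equation}
The substitution $u=v=f_x/f$ solves them when $f_t=f_{xx}$ and $f_t=-f_{xxx}$, respectively. As in \cite{swj}, the physical quantity is
\begin{equation}\label{U}
U=-(\ln f)_{xy}.
\end{equation}
At $t=0$, the two examples of \cite{swj} factorize as $F(y-4x)F(x-4y)$ and $F(y^2-4x)F(x-4y)$, where $F(z)=1+e^z+e^{-z-30}+e^{3z-50}$. This is why they are meshes at that instant.

We shall use the following observation repeatedly. Let $f=\sum_Ie^{\psi_I}$ be a finite sum with $\psi_{I,xy}=0$, and give the index $I$ the probability $e^{\psi_I}/f$. Then
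\begin{equation}\label{cov}
(\ln f)_x=\mathbb E\,\psi_{I,x},\qquad (\ln f)_{xy}=\Cov(\psi_{I,x},\psi_{I,y}).
\end{equation}

\begin{proposition}\label{P1}
Let $f=\sum_{j=1}^ME_j$, where $E_j=c_j(y)e^{a_jx+a_j^2t}$, $a_1<\dots<a_M$, and the $c_j$ are smooth and positive. Put $\Theta=\ln(E_M/E_1)$. There is $\gamma>0$ such that, for each fixed $y$ and uniformly in $x$,
\[
U=-\tfrac14\Theta_x\Theta_y\sech^2(\Theta/2)+O(e^{-\gamma t}),\qquad t\to+\infty.
\]
\end{proposition}

\begin{proof}
For $1<j<M$ write $a_j=\rho a_1+(1-\rho)a_M$. Then
\[
E_j=C_j(y)\,e^{-(a_j-a_1)(a_M-a_j)t}E_1^{\rho}E_M^{1-\rho},\qquad E_1^{\rho}E_M^{1-\rho}\le f.
\]
So the middle terms have probability $O(e^{-\gamma t})$, and \eqref{cov} gives the claim.
\end{proof}

Both examples of \cite{swj} are of this type. On each horizontal line, at most one of their crests survives.

\paragraph{Solutions outside the Cole--Hopf class.}
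Fix $c\ne0$ and $2N$ distinct numbers with $p_i>q_i>0$. Put
\begin{gather*}
k_i=p_i-q_i,\qquad \sigma_i=\frac{c}{p_iq_i},\qquad l_i=\sigma_ik_i,\qquad
A_{ij}=\frac{(p_i-p_j)(q_i-q_j)}{(p_i-q_j)(q_i-p_j)},\\
\theta_i=k_ix+l_iy+(p_i^2-q_i^2)t_2+(p_i^3-q_i^3)t_3+\theta_i^0,
\end{gather*}
with real constants $\theta_i^0$. For $s\in\mathbb Z$ let
\begin{equation}\label{tau}
\tau_s=\sum_{I\subset\{1,\dots,N\}}\ \prod_{i,j\in I,\ i<j}A_{ij}\ \prod_{i\in I}(p_i/q_i)^se^{\theta_i}.
\end{equation}
These are the soliton tau functions of the two-dimensional Toda hierarchy. They satisfy the first two modified KP equations and the Toda equation \cite{jm,ut}:
\begin{equation}\label{bil}
\begin{gathered}
(D_{t_2}-D_x^2)\,\tau_{s+1}\cdot\tau_s=0,\qquad
(4D_{t_3}-D_x^3-3D_xD_{t_2})\,\tau_{s+1}\cdot\tau_s=0,\\
c+(\ln\tau_s)_{xy}=c\,\tau_{s+1}\tau_{s-1}/\tau_s^2,
\end{gathered}
\end{equation}
where $D$ is Hirota's operator. The relation of long wave systems to the Toda (Laplace) chain is known; see, for example, \cite{yurov}. We verify the form that we need.

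\begin{lemma}\label{L1}
If all $A_{ij}>0$, then
\begin{equation}\label{uv}
u=\Big(\ln\frac{\tau_1}{\tau_0}\Big)_x,\qquad v=(\ln\tau_0\tau_1)_x+2cy
\end{equation}
are smooth. They solve \eqref{S1} for $(t_2,t_3)=(t,0)$. They solve \eqref{S2}, with $\partial_y^{-1}=\int_{-\infty}^y$, for $(t_2,t_3)=(0,-t)$.
\end{lemma}

\begin{proof}
All $\tau_s$ are positive. Write $'=\partial_x$ and $\partial_j=\partial_{t_j}$, and put
\[
\phi_s=\ln\tau_s,\quad u_s=\phi_{s+1}'-\phi_s',\quad V_s=\phi_s'',\quad Z_s=\partial_2\phi_s',\quad R_s=c+\phi_{s,xy}.
\]
Thus $u=u_0$, $v_y=R_1+R_0$ and $u_y=R_1-R_0$. The first two equations of \eqref{bil} give
\begin{align}
\partial_2(\phi_{s+1}-\phi_s)&=V_{s+1}+V_s+u_s^2,\label{e2}\\
4\partial_3(\phi_{s+1}-\phi_s)&=u_s''+6u_s(V_{s+1}+V_s)+4u_s^3+3(Z_{s+1}+Z_s).\label{e3}
\end{align}
Using $V_{s+1}-V_s=u_s'$ and the $x$-derivative of \eqref{e2}, we rewrite \eqref{e3} in two ways:
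\begin{align*}
\partial_3(\phi_{s+1}-\phi_s)&=u_s''+3u_su_s'+u_s^3+3u_sV_s+\tfrac32(Z_s+V_s')\\
&=u_s''-3u_su_s'+u_s^3+3u_sV_{s+1}+\tfrac32(Z_{s+1}-V_{s+1}').
\end{align*}
Let $a=u_s$ and $b=u_{s-1}$. The Toda equation reads $R_s=c\,e^{\phi_{s+1}-2\phi_s+\phi_{s-1}}$. Hence $R_s'=(a-b)R_s$, and the preceding formulas give
\[
\partial_2R_s=[(a+b)R_s]',\qquad \partial_3R_s=[(a'-b'+a^2+ab+b^2+3V_s)R_s]'.
\]
Substitute $u_1=u+R_1'/R_1$ and $u_{-1}=u-R_0'/R_0$. With the upper sign for $s=1$ and the lower sign for $s=0$, we get
\[
\partial_2R_s=(2uR_s\pm R_s')',\qquad \partial_3R_s=(R_s''\pm3uR_s'+3u^2R_s+3V_sR_s)'.
\]
Add the two cases and use $2(V_0R_0+V_1R_1)=v_xv_y+u_xu_y$. This gives the second equations of \eqref{S1} and \eqref{S2}.

The first equation of \eqref{S1} is the $x$-derivative of \eqref{e2} at $s=0$. Finally, let $W=\frac12(\partial_2v-u_{xx})$. We have just shown that $W_y=(uv_y)_x$. Also $W_x\to0$ as $y\to-\infty$, because the $l_i$ have a common sign and one term of \eqref{tau} dominates. By \eqref{e3},
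$\partial_3u=(u_{xx}+u^3+\frac32uv_x+\frac32W)_x$, which is the first equation of \eqref{S2}.
\end{proof}

For these solutions we take $f=\tau_0\tau_1$ in \eqref{U}, so that $U=2c-v_y$. For $N=1$ we get the line soliton
\[
U=-\frac{kl}{4}\Big[\sech^2\frac{\theta}{2}+\sech^2\frac{\theta+\ln(p/q)}{2}\Big].
\]
For $N=2$ and $q_1<p_1<q_2<p_2$ we get the ordinary X-shaped two-soliton, with phase shift $\ln A_{12}$.

\paragraph{Steady meshes.}
The next lemma splits each soliton into a train of near copies. Fix $M$ pairs
$0<q_1<p_1<\dots<q_M<p_M$. Their coefficients $A_{jh}$ are positive. Denote by $(u^*,U^*)(\theta_1,\dots,\theta_M)$ the fields of this $M$-soliton, regarded as functions of its phases.

For each $j$ choose an integer $m_j\ge1$ and a smooth function $\chi_j$ near $p_j$ with
\begin{equation}\label{chi}
\chi_j(p_j)=q_j,\qquad \chi_j'(p_j)<0.
\end{equation}
Replace the $j$th pair by the \emph{family} of pairs
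\begin{equation}\label{fam}
\big(p_j+i\varepsilon,\ \chi_j(p_j+i\varepsilon)\big),\qquad i=1,\dots,m_j,
\end{equation}
with arbitrary phase constants. Below, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $c,p_j,q_j,m_j,\chi_j$. They do not depend on $x,y,t,\varepsilon$ or the phase constants.

\begin{lemma}\label{L2}
For small $\varepsilon>0$, the solution \eqref{uv} built from the pairs \eqref{fam} is smooth. There are smooth functions $\zeta_{j,r}(x,y,t)$, $1\le r\le m_j$, depending only on the phases of family $j$, such that
\begin{equation}\label{gap}
\nabla_{x,y}\zeta_{j,r}=(k_j,l_j)+O(\varepsilon),\qquad
\zeta_{j,r}-\zeta_{j,r+1}\ge2\ln(1/\varepsilon)-C\quad(r<m_j).
\end{equation}
At any point of $\mathbb R^3$, let $r_j$ be an index that minimizes $|\zeta_{j,r}|$. At that point
\begin{equation}\label{loc}
(u,U)=(u^*,U^*)(\theta_1^*,\dots,\theta_M^*)+O(\varepsilon),\qquad
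\theta_j^*=\zeta_{j,r_j}+\sum_{h\ne j}(r_h-1)\ln A_{jh}.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient $A$ of two members $i\ne i'$ of family $j$ equals
\[
(i-i')^2\varepsilon^2\,|\chi_j'(p_j)|\,k_j^{-2}\,(1+O(\varepsilon)).
\]
For members of different families $j,h$ it equals $A_{jh}(1+O(\varepsilon))$. All these numbers are positive, so Lemma~\ref{L1} applies.

Let $T_{j,r}$ be the sum of those terms of $\tau_0$ for which $I$ is an $r$-element subset of family $j$, so that $T_{j,0}=1$. Define
\[
\zeta_{j,r}=\ln(T_{j,r}/T_{j,r-1}).
\]
The gradient of $\ln T_{j,r}$ is a weighted mean of vectors of the form $r(k_j,l_j)+O(\varepsilon)$. This proves the first part of \eqref{gap}. Next,
\begin{equation}\label{Tr}
T_{j,r}\asymp\varepsilon^{r(r-1)}e_r,
\end{equation}
where $e_r$ is the $r$th elementary symmetric function of the numbers $e^{\theta_i}$ in the family. Newton's inequality $e_r^2\ge e_{r-1}e_{r+1}$ gives
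$T_{j,r}^2\ge C^{-1}\varepsilon^{-2}T_{j,r-1}T_{j,r+1}$. This is the second part of \eqref{gap}.

Now fix a point. For $s=0,1$, give each subset $I$ a probability proportional to its term in $\tau_s$. Let $N_j$ be the number of elements of $I$ in family $j$. The total wave vector of $I$ is
\[
(k_I,l_I)=\sum_jN_j(k_j,l_j)+O(\varepsilon).
\]
By \eqref{cov},
\begin{equation}\label{mom}
u=\mathbb E_1k_I-\mathbb E_0k_I,\qquad U=-\Cov_0(k_I,l_I)-\Cov_1(k_I,l_I).
\end{equation}
The law of $(N_1,\dots,N_M)$ is proportional to
\begin{equation}\label{law}
(1+O(\varepsilon))\prod_jT_{j,N_j}\,(p_j/q_j)^{sN_j}\prod_{j<h}A_{jh}^{N_jN_h}.
\end{equation}

By \eqref{gap} and the choice of $r_j$, we have $\zeta_{j,r}\ge\ln(1/\varepsilon)-C$ for $r<r_j$, and $\zeta_{j,r}\le-\ln(1/\varepsilon)+C$ for $r>r_j$. Therefore
\[
T_{j,r}\le C\varepsilon\,T_{j,r_j-1}\quad(r<r_j-1),\qquad
T_{j,r}\le C\varepsilon\,T_{j,r_j}\quad(r>r_j).
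\]
The other factors in \eqref{law} lie between two positive constants. So with probability $1-O(\varepsilon)$, every $n_j=N_j-r_j+1$ belongs to $\{0,1\}$. On this event, \eqref{law} is proportional to
\[
(1+O(\varepsilon))\prod_j\big[(p_j/q_j)^se^{\theta_j^*}\big]^{n_j}\prod_{j<h}A_{jh}^{n_jn_h}.
\]
Apart from the factor $1+O(\varepsilon)$, these are the terms of the $M$-soliton tau function at the phases $\theta_j^*$. The variables $k_I,l_I$ are bounded, and the constant vector $\sum_j(r_j-1)(k_j,l_j)$ cancels in \eqref{mom}. This proves \eqref{loc}.
\end{proof}

\begin{theorem}\label{T1}
Let $c\ne0$ and $0<q_1<p_1<q_2<p_2$, and let $(u^*,U^*)$ be the corresponding X-shaped soliton. Let $m,n\ge1$. For every sufficiently small $\varepsilon>0$, each of the systems \eqref{S1} and \eqref{S2} has a smooth solution on $\mathbb R^3$, with functions $\zeta_{1,1},\dots,\zeta_{1,m}$ and $\zeta_{2,1},\dots,\zeta_{2,n}$ satisfying \eqref{gap}, such that the following hold.
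\begin{enumerate}
\item[(i)] At every time, the curves $\zeta_{j,r}=0$ are graphs $x=X_{j,r}(y,t)$ with
\[
\partial_yX_{j,r}=-\sigma_j+O(\varepsilon),\qquad X_{j,r+1}-X_{j,r}\ge\frac{2}{k_j}\ln\frac1\varepsilon-C.
\]
Each curve of one family meets each curve of the other exactly once. The curves thus form a mesh with $mn$ nodes and $(m-1)(n-1)$ bounded cells.
\item[(ii)] The solution consists of copies of the X-shaped soliton placed at these nodes. That is, uniformly on $\mathbb R^3$,
\[
(u,U)=(u^*,U^*)\big(\zeta_{1,r}+(r'-1)\ln A_{12},\ \zeta_{2,r'}+(r-1)\ln A_{12}\big)+O(\varepsilon),
\]
where $r$ and $r'$ minimize $|\zeta_{1,r}|$ and $|\zeta_{2,r'}|$.
\item[(iii)] The mesh is exactly steady. The functions $u$, $v-2cy$, $U$ and $\zeta_{j,r}$ depend only on $(x-w_1t,\,y-w_2t)$, where $(w_1,w_2)$ is the velocity of the X-shaped soliton.
\end{enumerate}
There is also a solution satisfying (i) and (ii) for which the curves of each family are exactly parallel straight lines at all times.
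\end{theorem}

\begin{proof}
Apply Lemma~\ref{L2} with $M=2$ and $(m_1,m_2)=(m,n)$. For any $\chi_j$ satisfying \eqref{chi}, statement (ii) is \eqref{loc}, and the estimates in (i) follow from \eqref{gap}. Since $p_1q_1<p_2q_2$, we have $\sigma_1\ne\sigma_2$. Hence $\partial_y(X_{1,r}-X_{2,r'})$ is bounded away from zero, and each crossing exists and is unique.

It remains to choose $\chi_j$. Put $\Omega(z)=z^2$ for \eqref{S1} and $\Omega(z)=-z^3$ for \eqref{S2}, and let
\[
\lambda(z)=\Omega(z)+w_1z-cw_2/z.
\]
The phase of a pair $(p,q)$ is
\[
\theta=k(x-w_1t)+l(y-w_2t)+[\lambda(p)-\lambda(q)]\,t+\theta^0.
\]
The two linear equations $\lambda(p_j)=\lambda(q_j)$ determine $(w_1,w_2)$ uniquely, because $\sigma_1\neq\sigma_2$.

By Rolle's theorem, $\lambda'$ has a zero in each of the intervals $(q_1,p_1)$ and $(q_2,p_2)$. The polynomial
\[
z^2\lambda'(z)=z^2\Omega'(z)+w_1z^2+cw_2
\]
has at most three terms. By Descartes' rule it has at most two positive zeros, counted with multiplicity. So the two zeros just found are simple and are the only positive ones. It follows that $\lambda'(p_j)\lambda'(q_j)<0$.

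The equation $\lambda(\chi_j(p))=\lambda(p)$ therefore defines a smooth function near $p_j$ with $\chi_j(p_j)=q_j$ and
$\chi_j'(p_j)=\lambda'(p_j)/\lambda'(q_j)<0$. With this choice every phase is steady, which proves (iii).

For the last statement take $\chi_j(p)=p_jq_j/p$ instead. All members of family $j$ then have $l/k=\sigma_j$, so $\zeta_{j,r}$ depends only on $x+\sigma_jy$ and $t$.
\end{proof}

The steady mesh can be made evenly spaced. Set all phase constants to zero and work in the moving frame. For $|x|,|y|=O(1/\varepsilon)$, formula \eqref{Tr} gives
\[
\zeta_{j,r}=k_jx+l_jy-2(r-1)\ln(1/\varepsilon)+O(1).
\]
Up to bounded displacements, the cells are then congruent parallelograms with sides of order $\ln(1/\varepsilon)$. One can also prescribe the wave vectors and make the phase shifts negligible.

\begin{corollary}\label{C1}
Let $(k_1,l_1)$ and $(k_2,l_2)$ be non-parallel, with $k_1,k_2>0$ and $l_1l_2>0$. For all $m,n\ge1$ and $\delta>0$, each system has a steady $m\times n$ mesh as in Theorem~\ref{T1} with
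\[
\sup_{\mathbb R^3}\Big|U+\frac{k_1l_1}{2}\sum_{r=1}^m\sech^2\frac{\zeta_{1,r}}2+\frac{k_2l_2}{2}\sum_{r=1}^n\sech^2\frac{\zeta_{2,r}}2\Big|<\delta.
\]
\end{corollary}

\begin{proof}
Put $\sigma_j=l_j/k_j$ and label the families so that $|\sigma_1|>|\sigma_2|$. Take $c$ of the same sign as the $\sigma_j$, and define $p_j>q_j>0$ by $p_j-q_j=k_j$, $p_jq_j=c/\sigma_j$. For large $|c|$ the pairs are ordered as required. As $|c|\to\infty$,
\[
p_j/q_j\to1,\qquad A_{12}=1+\frac{k_1k_2}{(p_1-q_2)(q_1-p_2)}\to1.
\]
By \eqref{cov}, $U^*\to-\frac12\sum_jk_jl_j\sech^2(\theta_j/2)$ uniformly in the phases. The shifts in (ii) tend to zero as well. Fix a large $|c|$ and then take $\varepsilon$ small. The terms in the two sums that do not minimize $|\zeta_{j,r}|$ are $O(\varepsilon)$ by \eqref{gap}.
\end{proof}

This covers the wave vectors $(4,-1)$ and $(1,-4)$ of \cite{swj}. For \eqref{S1} on a background $v_y=2c\ne0$, the sign condition on $l_1l_2$ cannot be dropped. Indeed, let $u$ and $v-2cy$ depend only on $x+\sigma y+wt$, and let the wave approach a constant state with $v_y=2c$ at one end. Integrating \eqref{S1} for $z=u-w/2$ gives
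\[
z'^2=(z-z_0)^2\big[(z+z_0)^2-4c/\sigma\big],
\]
where $z_0$ is the limit of $z$. If $c\sigma<0$, every bounded solution is constant. So the slopes of all line solitons on this background have one sign.

\paragraph{Exact meshes.}
At $t=0$ the linear mesh of \cite{swj} is exactly a sum of two plane wave trains. We now decide when such a sum can persist, without assuming any ansatz for the profiles.

Let $\sigma_1\ne\sigma_2$ be any nonzero numbers, and put $\xi=x+\sigma_1y$, $\eta=x+\sigma_2y$. Let $\mathcal L$ be the algebra of smooth real functions on $\mathbb R$ that have finite limits at $\pm\infty$ and whose derivatives of every positive order tend to zero there. We call a smooth pair $(u,v)$ an \emph{exact mesh} on an open time interval $J$ if, for each $t\in J$,
\[
u=a(\xi)+b(\eta),\qquad v_x=P(\xi)+Q(\eta),\qquad v_y=\sigma_1P(\xi)+\sigma_2Q(\eta),
\]
where $a,b,P,Q\in\mathcal L$ and $P,Q$ are not constant. The four profiles may depend on $t$.

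\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] No exact mesh solves \eqref{S1} on any open time interval.
\item[(ii)] Consider an exact mesh such that, at each $t\in J$, one of $P,Q$ has at least two critical points. It solves \eqref{S2} if and only if $u=0$, $\sigma_1+\sigma_2=0$, and
\begin{equation}\label{kdv}
P_t+3PP_\xi+P_{\xi\xi\xi}=g(t)=Q_t+3QQ_\eta+Q_{\eta\eta\eta}
\end{equation}
for some function $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $B\equiv0$ when $B_{\xi\eta}=0$. All linear terms in both systems are $\equiv0$. A relation $\sum F_i(\xi)G_i(\eta)\equiv0$ means that $\sum F_i\otimes G_i=0$ in $(\mathcal L/\mathbb R)\otimes(\mathcal L/\mathbb R)$. We use two facts.

(A) If $F\in\mathcal L$ is not constant, then $1,F,F'$ are linearly independent. This holds because $F'=\alpha F+\beta$ has no bounded nonconstant solution on $\mathbb R$.

(B) If $B=\sum F_i(\xi)G_i(\eta)$ with $F_i,G_i\in\mathcal L$, and $B_x\equiv0$, then $B\equiv0$. This holds because $B_{\xi\eta}$ is independent of $x$ and tends to zero as $x\to\infty$.

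\smallskip
(i) By (B), the two equations give $u^2\equiv0$ and $uv_y\equiv0$, that is,
\[
a\otimes b=0,\qquad \sigma_2\,a\otimes Q+\sigma_1P\otimes b=0.
\]
The first relation makes one of $a,b$ constant, and the second then makes the other constant. So $u$ depends only on $t$, and $P'(\xi)+Q'(\eta)=v_{xx}=u_t$. Then $P'$ is constant, hence zero, which is a contradiction.

\smallskip
(ii) Suppose that the mesh solves \eqref{S2}. Put $\mu=(\sigma_1+\sigma_2)/2$ and $\nu=(\sigma_1-\sigma_2)/2\ne0$. Differentiate the first equation in $y$. By (B),
$(u^3)_y+\frac32(uv_x)_y+\frac32(uv_y)_x\equiv0$. Expanding, we obtain
\begin{equation}\label{tens}
\sigma_2\,a\otimes(Q+b^2)'+a'\otimes(\mu Q+\sigma_1b^2)+\sigma_1(P+a^2)'\otimes b+(\mu P+\sigma_2a^2)\otimes b'=0.
\end{equation}

Suppose that, at some time, neither $a$ nor $b$ is constant. By (A), $b$ and $b'$ are independent modulo constants. So their coefficients in the last two terms of \eqref{tens} lie in the span of $1,a,a'$. With $S=P+a^2$, this says that
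\begin{equation}\label{span}
\sigma_1S'=\beta_0+\beta_1a+\beta_2a',\qquad \mu S-\nu a^2=\beta_3a+\beta_4a'+\beta_5
\end{equation}
for some constants $\beta_i$.

We claim that $\beta_1=0$. Otherwise $\alpha=a+\beta_0/\beta_1$ is nonconstant and tends to zero at both ends. Eliminating $S$ gives
\[
\beta_4\alpha''+(2\nu\alpha+\kappa)\alpha'=\gamma\alpha
\]
with constants $\kappa,\gamma$. Each of the following cases is impossible.
\begin{itemize}
\item If $\gamma=0$, then $\beta_4\alpha'+\nu\alpha^2+\kappa\alpha=0$. So $\alpha$ is monotone or takes at most two values. In either case $\alpha=0$.
\item If $\gamma\ne0$ and $\beta_4\gamma\ge0$, then at a maximum of $|\alpha|$ we have $0<\gamma^2\alpha^2=\beta_4\gamma\,\alpha\alpha''\le0$.
\item If $\beta_4\gamma<0$, divide the equation by $\beta_4$ and rename its coefficients, so that $\beta_4=1$ and $\gamma<0$. For large $|\xi|$ define
\[
H=\frac{\alpha^2}{2}+\int_0^{\alpha'}\frac{z\,dz}{2\nu z-\gamma},\qquad\text{so that}\qquad H'=-\frac{\kappa\,\alpha'^2}{2\nu\alpha'-\gamma}.
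\]
Here $H>0$ unless $\alpha=\alpha'=0$, and $H\to0$ at both ends. The sign of $H'$ forces $H\le0$ near $-\infty$ if $\kappa\ge0$, and near $+\infty$ if $\kappa\le0$. Uniqueness for the differential equation then gives $\alpha=0$.
\end{itemize}

Hence $\beta_1=0$, and letting $\xi\to\infty$ gives $\beta_0=0$. So $S$ is an affine function of $a$. By \eqref{span}, $\beta_4a'$ is a quadratic polynomial in $a$ with leading coefficient $-\nu\neq0$. Since $a$ is not constant, $\beta_4\ne0$ and $a'$ never vanishes. Therefore
$P'=(\beta_2/\sigma_1-2a)a'$ has at most one zero. By symmetry, so does $Q'$. This contradicts the hypothesis.

Thus at each time one of $a,b$ is constant, say $b$. Relation \eqref{tens} becomes $\sigma_2a\otimes Q'+\mu a'\otimes Q=0$, and (A) shows that $a$ is constant too. So $u=u(t)$. The differentiated first equation now reads $u\,(\sigma_1P''+\sigma_2Q'')=0$. Since $P''$ is not constant, $u=0$.

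By (B), the second equation gives $v_xv_y\equiv0$, that is, $(\sigma_1+\sigma_2)P\otimes Q=0$. Hence $\sigma_2=-\sigma_1$. Then $v_y=\sigma_1(P-Q)$ and $v_xv_y=\sigma_1(P^2-Q^2)$, so the second equation separates into \eqref{kdv}. The same computation proves the converse, since $u=0$ satisfies the first equation.
\end{proof}

The single crossing excluded in (ii) does occur, for all slopes. It is the Cole--Hopf solution with
\[
f=\cosh\big(\alpha\xi-(\alpha^3+3\alpha\beta^2)t\big)\cosh\big(\beta\eta-(\beta^3+3\alpha^2\beta)t\big).
\]
Superpositions of KdV waves are known for the related Novikov--Veselov equation \cite{ns}. The content of (ii) is that \eqref{S2} admits no other exact meshes with more than one node.

Exact permanent meshes of \eqref{S2} exist in every size. Take $g=0$ and $P=4(\ln\tau)_{\xi\xi}$, where $\tau$ is the KdV $m$-soliton tau function with wave numbers $k_i=k+i\varepsilon$, $k>0$. Its coefficients $(k_i-k_j)^2/(k_i+k_j)^2$ are $\asymp\varepsilon^2$, so the proof of Lemma~\ref{L2} applies to this single family. It gives
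\[
P=k^2\sum_{r=1}^m\sech^2(\zeta_r/2)+O(\varepsilon)
\]
for all $t$, with the gaps in \eqref{gap}. Choose $Q$ in the same way with $n$ solitons. The converse in (ii) does not use the limits at infinity, so two cnoidal waves also give a solution. That mesh is steady and doubly periodic.

\paragraph{Parabolic meshes.}
If $(u,v)$ is given by \eqref{uv} and $Y$ is any smooth function, then $(u,v)(x,Y(y),t)$ is again a solution. Indeed, the second equation of each system is multiplied by $Y'(y)$. The first is unchanged, with $W_x(x,Y(y),t)$ as the antiderivative in \eqref{S2}. The physical quantity becomes $Y'(y)\,U(x,Y(y),t)$.

Applied to the straight mesh of Theorem~\ref{T1}, this gives a permanent mesh along the curves
\[
x+\sigma_jY(y)=X_{j,r}(0,t).
\]
For $Y=y^2$ it consists of $m+n$ parabolas at every time.

\paragraph{Interactions.}
Take $M=4$ in Lemma~\ref{L2}. Choose $\chi_1,\chi_2$ as in Theorem~\ref{T1}(iii) for the first two pairs, and $\chi_3,\chi_4$ likewise for the last two. The solution describes two meshes, each with its own velocity. The functions $\zeta_{j,r}$ of one mesh do not depend on the other mesh. By \eqref{loc}, the meshes therefore pass through each other. Up to $O(\varepsilon)$, each crest keeps its profile away from the crossings and undergoes only the bounded phase shift $\sum_{h\ne j}(r_h-1)\ln A_{jh}$. The case $M=3$, $m_3=1$ describes a line soliton crossing a mesh.

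\begin{remark}
The constraint equation $f_t+\sum_{j=1}^Nh_j\partial_x^jf=0$ was proposed in \cite{swj} as a source of further meshes. Let the $h_j$ be real constants, with $h_N\ne0$ and $N\ge2$. Some equation of order $N$ carries a permanently factorized $m\times n$ mesh if and only if $N\ge m+n+1$.

To see this, put $h(z)=\sum h_jz^j$ and start from
\[
f|_{t=0}=\Big(\sum_{i=0}^mc_ie^{\alpha_i\xi}\Big)\Big(\sum_{j=0}^nd_je^{\beta_j\eta}\Big),
\]
with $c_i,d_j>0$, distinct real $\alpha_i$ and distinct real $\beta_j$. At time $t$ the coefficient matrix is $c_id_je^{-th(\alpha_i+\beta_j)}$. For $t\ne0$ it has rank one exactly when $h(\alpha_i+\beta_j)$ is a function of $i$ plus a function of $j$.

If $N\le m+n$, choose $1\le i\le m$ and $1\le j\le n$ with $i+j=N$. The divided difference of $h(\alpha+\beta)$ of order $i$ in $\alpha$ and $j$ in $\beta$ equals $\binom Nih_N\ne0$, whereas it vanishes for such a sum. So $f$ factorizes only at $t=0$. If $N\ge m+n+1$, take $\alpha_i=i$, $\beta_j=j$ and $h(z)=z^{N-m-n}\prod_{r=1}^{m+n}(z-r)$.
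\end{remark}

\section{Conclusions}

The meshes of \cite{swj} are transient, but both the coupled Burgers and the mKdV-pBLMP system possess permanent meshes of every size. These can be chosen steady, straight or parabolic, and they survive collisions with line solitons and with each other. Exact finite superpositions cannot persist in the coupled Burgers system. In the mKdV-pBLMP system, those with more than one node are precisely the mirror-symmetric pairs of KdV trains. We have not treated the stability of the permanent meshes or their interaction with lumps.

\begin{thebibliography}{99}
\bibitem{zk} N.J. Zabusky, M.D. Kruskal, Phys. Rev. Lett. 15 (1965) 240.
\bibitem{bk} G. Biondini, Y. Kodama, On a family of solutions of the KP equation which also satisfy the Toda lattice hierarchy, J. Phys. A 36 (2003) 10519.
\bibitem{kw} Y. Kodama, L. Williams, KP solitons and total positivity for the Grassmannian, Invent. Math. 198 (2014) 637.
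\bibitem{mb} K. Maruno, G. Biondini, Resonance and web structure in discrete soliton systems, J. Phys. A 37 (2004) 11819.
\bibitem{nhpr} R. Navarro Betancourt, M.A. Hahn, V. Posch, V. Reda, Combinatorial geometry of the 2D Toda lattice and Davey Stewartson equation, arXiv:2607.20109.
\bibitem{dmh} A. Dimakis, F. M\"uller-Hoissen, KP line solitons and Tamari lattices, J. Phys. A 44 (2011) 025203; arXiv:1009.1886.
\bibitem{swj} S. Shen, G. Wang, Y. Jin, Meshy soliton structures for (2+1)-dimensional integrable systems and interactions, arXiv:2109.06001.
\bibitem{lax} P.D. Lax, Integrals of nonlinear equations of evolution and solitary waves, Comm. Pure Appl. Math. 21 (1968) 467.
\bibitem{go} K.A. Gorshkov, L.A. Ostrovsky, Interactions of solitons in nonintegrable systems, Physica D 3 (1981) 428.
\bibitem{lou} S.Y. Lou, Soliton molecules and asymmetric solitons in three fifth order systems via velocity resonance, J. Phys. Commun. 4 (2020) 041002.
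\bibitem{gas} T. Bonnemain et al., Two-dimensional stationary soliton gas, arXiv:2408.05548.
\bibitem{wlt} J.Y. Wang, Z.F. Liang, X.Y. Tang, Infinitely many generalized symmetries and Painlev\'e analysis of a (2+1)-dimensional Burgers system, Phys. Scr. 89 (2014) 025201.
\bibitem{waz} A.M. Wazwaz, Multiple kink solutions for two coupled integrable (2+1)-dimensional systems, Appl. Math. Lett. 58 (2016) 1.
\bibitem{blp} M. Boiti, J.J.P. Leon, F. Pempinelli, Spectral transform for a two spatial dimension extension of the dispersive long wave equation, Inverse Problems 3 (1987) 371.
\bibitem{jm} M. Jimbo, T. Miwa, Solitons and infinite dimensional Lie algebras, Publ. RIMS 19 (1983) 943.
\bibitem{ut} K. Ueno, K. Takasaki, Toda lattice hierarchy, Adv. Stud. Pure Math. 4 (1984) 1.
\bibitem{yurov} A.V. Yurov, BLP dissipative structures in plane, Phys. Lett. A 262 (1999) 445; arXiv:nlin/0507039.
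\bibitem{ns} J. Nickel, H.W. Sch\"urmann, 2-Soliton-solution of the Novikov--Veselov equation, arXiv:nlin/0511019.
\end{thebibliography}

\end{document}
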